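# Multiple zeta values obstruct the exactness of Goncharov's modular complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov's rank $m$ modular complex is the complex of $GL_m(\mathbb Z)$-modules defined by the double shuffle relations. He proved that for $m\le4$ it is quasi-isomorphic to the truncated Voronoi complex, and so resolves the Steinberg module. We prove that this fails for every $m\ge8$, even rationally. We colour the vertices of a generator as poles and strands, in the terminology of Kuno's emergent pentagon equation. This produces explicit elements with zero symbol. They vanish when there are at most two strands, but with more strands they detect multiple zeta values. The detection uses a shuffle relation for motivic correlators in the additive increments of their arguments.

## 1. Introduction

Vector spaces are over $\mathbb Q$, and all linear combinations are finite. We write $A\,ш\,B$ for the sum of the shuffles of two words, $1^a$ for a string of $a$ ones, and $a\wedge b=a\otimes b-b\otimes a$.

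### 1.1 The modular complex

Let $L$ be a lattice of rank $m\ge1$. A *simplex* of $L$ is a tuple $(x_0,\dots,x_m)$ in $L$, taken up to translation and cyclic rotation, such that $x_1-x_0,\dots,x_m-x_0$ is a basis. Its *steps* are $u_i=x_i-x_{i-1}$, with indices modulo $m+1$. Put
$$[u_1,\dots,u_m]=(0,\;u_1,\;u_1+u_2,\;\dots,\;u_1+\dots+u_m).$$
The space $M^1(L)$ is spanned by simplices, modulo the double shuffle relations
$$\text{(P)}\quad (x_0,\;A\,ш\,B)=0,\qquad\qquad \text{(S)}\quad [A\,ш\,B]=0.$$
Here $A,B$ are nonempty words of total length $m$, made of points in (P) and of steps in (S).

Let $\mathcal M(L)=\bigoplus_N M^1(N)$, summed over the nonzero direct summands $N\subset L$. Put
$$\partial(x_0,\dots,x_n)=\sum_{j=0}^{n}\sum_{i=1}^{n-1}(x_j,x_{j+1},\dots,x_{j+i})\wedge(x_j,x_{j+i+1},\dots,x_{j+n}).\tag{1}$$
In terms of steps, this is
$$\partial[u_1,\dots,u_n]=-\sum_{k=0}^{n}\sum_{l=1}^{n-1}[u_{k+1},\dots,u_{k+l}]\wedge[u_{k+l+1},\dots,u_{k+n}].\tag{2}$$
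By [G1, §4], $\partial$ is well defined and its extension as a derivation satisfies $\partial^2=0$. So $\mathcal M(L)$ is a Lie coalgebra.

Let $M^j(L)\subset\Lambda^j\mathcal M(L)$ be the sum of the spaces $M^1(N_1)\wedge\dots\wedge M^1(N_j)$ with $L=N_1\oplus\dots\oplus N_j$. The *modular complex* is
$$M^1(L)\xrightarrow{\ \partial\ }M^2(L)\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }M^m(L).$$
(The paper [G1] also allows infinite sums. We consider only the finite version.)

### 1.2 What was known

Coinvariants of the modular complex give the cochain complex of the dihedral Lie coalgebra, which governs depth-graded multiple zeta values [G1, G3]. To compute them, Goncharov compared the modular complex with the Voronoi complex of $GL_m(\mathbb Z)$. He constructed a geometric realization for every $m$ [G2, §7].

The Voronoi chain complex, modulo the boundary, has homology only in degree $m-1$, where it is the Steinberg module [AGM]. The same is true of its truncation, in which the term of degree $2m-2$ is replaced by its quotient by boundaries and higher terms are dropped.

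Goncharov proved that the modular complex is quasi-isomorphic to this truncation for $m=2,3$ [G1] and for $m=4$ [G3, G4]. The ranks $2$ and $3$ gave his upper bounds for multiple zeta values of depths $2$ and $3$. To my knowledge, the question has been open in every rank $m\ge5$.

Recent work treats the analogue over a field. Charlton, Radchenko and Rudenko [CRR] relate the modular complex to a Lie coalgebra built from Steinberg modules. Kupers, Rudenko and Sierra [KRS] present a related Lie coalgebra using *decomposition relations*, and Aoki [Ao] shows that these imply the shuffle relations of that presentation. Our results concern the opposite implication, from double shuffle relations to decomposition relations.

### 1.3 Results

**Theorem A.** For every $m\ge8$, the rank $m$ modular complex has nonzero cohomology in degree $m$ and in some degree $j$ with $m-7\le j<m$. Hence it is not a resolution of the Steinberg module, and it is not quasi-isomorphic to the truncated Voronoi complex.

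The *symbol* $s$ is obtained by iterating the component of $\partial$ whose second factor has rank one. Explicitly, $s(x_0,x_1)=[x_1-x_0]$ and
$$s(x_0,\dots,x_n)=\sum_{k=0}^n s(x_0,\dots,\widehat{x_k},\dots,x_n)\otimes\big([x_{k+1}-x_k]-[x_k-x_{k-1}]\big).\tag{3}$$
Here $[v]=[-v]$. On $M^1(N)$, the symbol involves only tensors $[v_1]\otimes\dots\otimes[v_n]$ in which $v_1,\dots,v_n$ is a basis of $N$.

Let $\ell_m$ be the dimension of the degree $m$ part of the free Lie algebra with one generator in each degree $3,5,7,\dots$.

**Theorem B.** For $m\ge2$, the kernel of $s$ on $M^1(\mathbb Z^m)$ has dimension at least $\ell_m$ if $m$ is even, and at least $\ell_m-1$ if $m$ is odd. In particular it is nonzero for $m=8$ and all $m\ge10$, and the bound grows exponentially.

The kernel elements are explicit, see (6). To show that they are nonzero we use the following identity. It holds in the Lie coalgebra $\mathcal L(F)$ of formal multiple polylogarithms, recalled in §2. Put $z_n=\operatorname{Cor}(0,0,1^{n-1})$.

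**Theorem C.** Let $F$ be a field of characteristic zero. Let $A,B$ be words in $F$ of lengths $p,q\ge1$, whose letters are not all zero, and let $n=p+q$. Then
$$\operatorname{Cor}[A\,ш\,B]=\frac1n\binom np z_n .$$

The ranks $5,6,7$ remain undecided. The functionals constructed here are not polynomial, so they do not contradict the conjectures on depth-graded multiple zeta values.

### 1.4 Outline and related work

Kuno [Ku] divides the strands of a braid into *poles* and *strands*, and keeps only the first order of the interaction between strands. In this *emergent* quotient the pentagon equation becomes a Kashiwara–Vergne equation. It is expressed through an operator $R$ that contracts two adjacent equal letters.

We borrow these two names for the vertices of a simplex, which we colour using a homomorphism $h:L\to\mathbb Z$ that takes the values $0$ and $1$ on them. On tuples of zeros and ones, relation (S) with $A$ a single zero step reads
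$$\sum_i(x_0,\dots,x_i,x_i,\dots,x_{m-1})=0 .$$
This is the transpose of the cyclic form of Kuno's operator. It is a weak condition: motivic multiple zeta values satisfy it modulo single zeta values. Exactness of the modular complexes would instead force every tuple of zeros and ones to vanish (§3). Theorem C extends the zeta-value solution to all integer tuples, and this gives the contradiction.

The elements (6) are modelled on the decompositions in [CRR, KRS] and on Ecalle's pairing identities [Ec]. Shuffle symmetry in the increments is known for analytic multilogarithms, from Ecalle's work and from [BTL]. Theorem C is a version for correlators that includes degenerate arguments and identifies the constant term. It differs from Malkin's second shuffle relation [Ma], which uses multiplicative increments.

## 2. Proof of Theorem C

We use the following facts from [CMRR, §2]. For each infinite field $F$ there is a graded Lie coalgebra $(\mathcal L(F),\delta)$. Its weight $n$ part is spanned by elements $\operatorname{Cor}(x_0,\dots,x_n)$, with arbitrary $x_i\in F$.

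* **(C1)** $\operatorname{Cor}$ is invariant under rotation and translation, and for $n\ge2$ under scaling by $F^\times$. Also $\operatorname{Cor}(0,\dots,0)=\operatorname{Cor}(1,0,\dots,0)=0$.
* **(C2)** The cobracket $\delta$ is given by formula (1), equivalently (2).
* **(C3)** Let $n\ge2$ and $X(t)=\sum_\nu a_\nu\operatorname{Cor}(x^\nu(t))\in\mathcal L_n(F(t))$, where $a_\nu\in\mathbb Q$ and the tuples $x^\nu(t)$ have entries in $F[t]$. Suppose that $\delta X(t)=0$, and that none of the tuples $x^\nu(0),x^\nu(1)$ has all entries equal. Then $X(0)=X(1)$ in $\mathcal L_n(F)$.

Property (C3) is a case of the defining relations of $\mathcal L(F)$. By (C1),
$$\operatorname{Cor}(\varepsilon)=0\quad\text{if }\varepsilon\in\{0,1\}^{n+1}\text{ has at most one zero.}\tag{4}$$
Every term of $\delta z_n$ has a factor of this kind, so $\delta z_n=0$. Note that $z_1=0$.

Put $y_n=z_n/n$. For a word $w$ of length $n\ge1$ in $F$, put
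$$f(w)=\operatorname{Cor}[w]-y_n,$$
and extend $f$ linearly. Theorem C says that $f(A\,ш\,B)=0$.

**Step 1: the cobracket of $f$.** Let $w=u_1\cdots u_n$ and $u_0=-(u_1+\dots+u_n)$. Formula (2) remains true with $f$ in place of $\operatorname{Cor}[\,\cdot\,]$. Indeed, put $I_l=\sum_k f(u_{k+1}\cdots u_{k+l})$. The two right-hand sides differ, up to sign, by
$$\sum_{l=1}^{n-1}\big(y_l\wedge I_{n-l}+I_l\wedge y_{n-l}+(n+1)\,y_l\wedge y_{n-l}\big).$$
This sum vanishes by the symmetry $l\leftrightarrow n-l$.

In a term of (2) with $k\ne0$, exactly one factor contains $u_0$. The other factor, together with the omitted step $u_k$, forms an interval $\beta$ of $w$ of length at least two. The step $u_k$ is its first or last letter. Write $w=\alpha\beta\gamma$, and let $\Sigma\beta\in F$ be the sum of the letters of $\beta$. By rotation, the factor containing $u_0$ equals $f(\alpha,\Sigma\beta,\gamma)$.

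Let $\beta^-$ and ${}^-\beta$ denote $\beta$ without its last and first letter respectively. We obtain
$$\delta f(w)=-\sum_{\substack{w=w'w''\\ w',w''\neq\emptyset}}f(w')\wedge f(w'')+\sum_{\substack{w=\alpha\beta\gamma\\ \operatorname{length}\beta\ge2}}\big(f(\beta^-)-f({}^-\beta)\big)\wedge f(\alpha,\Sigma\beta,\gamma).\tag{5}$$

We now argue by induction on $n\ge2$, for all fields of characteristic zero at once. Assume the theorem in lengths less than $n$.

**Step 2: if every letter of $A$ and $B$ is nonzero, then $\delta f(A\,ш\,B)=0$.** Sum (5) over the shuffles $w$ of $A$ and $B$.

The first sum becomes the sum of $f(A'\,ш\,B')\wedge f(A''\,ш\,B'')$ over factorizations $A=A'A''$, $B=B'B''$ with $A'B'$ and $A''B''$ nonempty. By induction, only $f(A)\wedge f(B)$ and $f(B)\wedge f(A)$ survive, and they cancel.

Group the second sum by factorizations $A=A_1A_2A_3$ and $B=B_1B_2B_3$, where $\alpha,\beta,\gamma$ run over $A_1\,ш\,B_1$, $A_2\,ш\,B_2$, $A_3\,ш\,B_3$. Within a group, $\Sigma\beta$ is constant.

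* Suppose $A_2$ and $B_2$ are nonempty. Summing the first factor over $\beta$ gives
$$\big(f(A_2^-\,ш\,B_2)-f({}^-\!A_2\,ш\,B_2)\big)+\big(f(A_2\,ш\,B_2^-)-f(A_2\,ш\,{}^-\!B_2)\big).$$
If $A_2$ has length one, the first two terms both equal $f(B_2)$ and cancel. Otherwise both vanish by induction. The last two terms are treated in the same way.

* Suppose $B_2$ is empty. Fix $A_1,A_2,A_3$ and sum over $B=B_1B_3$. The second factor becomes $f\big((A_1,\Sigma A_2,A_3)\,ш\,B\big)$. This shuffle has length less than $n$ and contains the nonzero letters of $B$, so it vanishes by induction. The case of empty $A_2$ is symmetric.

**Step 3: rigidity.** Fix $p,q$, and regard $f(A\,ш\,B)$ as a function $S_{p,q}(u)$ of the list $u\in F^n$ of letters. For nonzero $u,u'\in F^n$, put
$$u_i(t)=(1-t)u_i+tu_i'+t(1-t).$$
These polynomials are nonzero, so Step 2 over $F(t)$ gives $\delta S_{p,q}(u(t))=0$. Since $u,u'\ne0$, no tuple in the sum has all entries equal at $t=0$ or $t=1$. By (C3), $S_{p,q}(u)=S_{p,q}(u')$.

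Taking $u'=(1,\dots,1)$ gives
$$S_{p,q}(u)=\binom np f(1^n)\qquad\text{for all }u\ne0.$$
Finally take $A=(0)$ and $B=(1,0,\dots,0)$. One shuffle gives the tuple $(0,0,1^{n-1})$, and the other $n-1$ give $(0,1^n)$. By (4),
$$n\,f(1^n)=z_n-n\,y_n=0.$$
Hence $S_{p,q}(u)=0$ for all $p,q$ and all $u\ne0$. ∎

### Passing to motives

Let $\mathcal L^{\mathrm{mot}}$ be the Lie coalgebra of mixed Tate motives over $\mathbb Q$. We use these known facts.

* **(M1)** There is a morphism of Lie coalgebras $\mathcal L(\mathbb Q)\to\mathcal L^{\mathrm{mot}}$ taking correlators to motivic correlators [CMRR]. Motivic correlators satisfy (P) [G5].
* **(M2)** Modulo products, the motivic iterated integral $I(x_0;x_1,\dots,x_n;x_{n+1})$ equals $\operatorname{Cor}(x_1,\dots,x_{n+1})-\operatorname{Cor}(x_0,\dots,x_n)$; see [CMRR, §1.2]. In particular $z_n$ maps to $\pm\zeta(n)$ for $n\ge2$. This class is nonzero for odd $n\ge3$ and zero for even $n$.
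* **(M3)** The classes of the motivic multiple zeta values of weight $m$ span a subspace $\mathcal Z_m\subset\mathcal L^{\mathrm{mot}}_m$ of dimension $\ell_m$ [Br].

From now on $\operatorname{Cor}$ and $z_n$ denote the motivic classes.

**Corollary 1.** Let $L$ have rank $m\ge2$ and let $h:L\to\mathbb Z$ be a homomorphism. Then
$$r_h(x_0,\dots,x_m)=\operatorname{Cor}\big(h(x_0),\dots,h(x_m)\big)$$
defines a linear map $r_h:M^1(L)\to\mathcal L^{\mathrm{mot}}_m/\mathbb Qz_m$.

*Proof.* Rotation, translation and (P) are respected by (C1) and (M1). The steps in a relation (S) map to integers. If these are all zero, every term maps to zero. Otherwise Theorem C applies. ∎

## 3. Poles and strands

### 3.1 The symbol and Lie brackets

The dual of $\mathcal M(L)$ is a Lie algebra, with bracket $\{X,Y\}=(X\otimes Y)\circ\partial$. For primitive $v\in L$, let $Q_v=Q_{-v}$ be the linear form that equals $1$ on $[v]$ and vanishes on all other summands $M^1(N)$. Let $\mathfrak q$ be the Lie algebra generated by the $Q_v$.

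For $\mathbf v=(v_1,\dots,v_n)$, the coefficient of $[v_1]\otimes\dots\otimes[v_n]$ in $s(x)$ is
$$c_{\mathbf v}(x)=\{\dots\{Q_{v_1},Q_{v_2}\},\dots,Q_{v_n}\}(x).$$
Such brackets span $\mathfrak q$. Therefore $s(x)=0$ if and only if every element of $\mathfrak q$ vanishes on $x$.

### 3.2 Elements with zero symbol

Let $L$ have rank $m\ge2$, and fix a surjection $h:L\to\mathbb Z$. Call a simplex of a summand of $L$ *flat* if $h$ is constant on its vertices. Call it *mixed* if $h$ takes exactly two values on them and these are consecutive.

After a translation in $L$, the values on a mixed simplex are $0$ and $1$. We call the vertices with $h=0$ *strands* and those with $h=1$ *poles*. Put $W=h^{-1}(1)$. The mixed simplices with one strand are the simplices $(0,w_1,\dots,w_n)$ with all $w_i\in W$.

For a mixed simplex $x$ of $L$, define
$$\kappa(x)=x-\frac1m\sum_{\mathbf w\in W^m}c_{\mathbf w}(x)\,(0,w_1,\dots,w_m)\ \in M^1(L).\tag{6}$$
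The sum is finite, and only bases $\mathbf w$ of $L$ contribute.

**Proposition 2.** $s(\kappa(x))=0$.

*Proof.* The flat and mixed simplices span a Lie subcoalgebra of $\mathcal M(L)$, because the factors in (1) are subtuples. We restrict all linear forms to this subcoalgebra. Then $Q_v=0$ if $|h(v)|\ge2$.

Let $\mathfrak a$ be the Lie algebra generated by the $Q_\lambda$ with $h(\lambda)=0$. Let $\mathfrak n$ be the one generated by the $Q_w$ with $w\in W$. For such $\lambda$ and $w$ we claim the four-term relation
$$\{Q_\lambda,Q_w\}=\{Q_w,\;Q_{w+\lambda}+Q_{w-\lambda}\}.\tag{7}$$
Both sides are supported in rank two and vanish on flat triangles. A mixed triangle has sides $\pm\mu,\pm a,\pm b$, with $a,b\in W$ and $a-b=\pm\mu$. Its cobracket is
$$\pm\big([\mu]\wedge[a]+[a]\wedge[b]+[b]\wedge[\mu]\big).$$
Both sides of (7) vanish on this triangle unless $\mu=\pm\lambda$ and $w\in\{a,b\}$. In that case we may assume $w=a$, and both sides equal the displayed sign. This proves (7).

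By (7) and the Jacobi identity, $\mathfrak a$ normalizes $\mathfrak n$. So the restriction of $\mathfrak q$ is $\mathfrak a+\mathfrak n$. This is the analogue of the semidirect decomposition of mixed chord diagrams in [Ku, §2].

Each term in the cobracket of a mixed simplex has a mixed factor. By induction on degree, $\mathfrak a$ vanishes on mixed simplices, and hence on $\kappa(x)$. Similarly, $\mathfrak n$ vanishes on flat simplices.

It remains to evaluate $\mathfrak n$ on $\kappa(x)$. Modulo terms with a flat factor,
$$\partial(0,w_1,\dots,w_n)=\sum_{i=1}^{n-1}(0,w_1,\dots,w_i)\wedge(0,w_{i+1},\dots,w_n).$$
Let $\Phi$ be a Lie polynomial in the alphabet $W$, with coefficient $\Phi_{\mathbf w}$ at the word $\mathbf w$. Let $\Phi(Q)\in\mathfrak n$ be its image under $w\mapsto Q_w$. Induction on degree gives
$$\Phi(Q)(0,w_1,\dots,w_n)=\Phi_{\mathbf w}.\tag{8}$$
If $\Phi$ is homogeneous of degree $m$, the Dynkin–Specht–Wever theorem [Re] says that $m\Phi$ is obtained from $\Phi$ by replacing each word with its left-normed bracket. Thus
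$$\Phi(Q)(x)=\frac1m\sum_{\mathbf w}\Phi_{\mathbf w}\,c_{\mathbf w}(x).$$
Together with (8), this gives $\Phi(Q)(\kappa(x))=0$. So all of $\mathfrak q$ vanishes on $\kappa(x)$. ∎

By (4), $r_h$ vanishes on simplices with one strand. Hence, for a mixed simplex with colours $\varepsilon_i=h(x_i)$,
$$r_h(\kappa(x))=\operatorname{Cor}(\varepsilon_0,\dots,\varepsilon_m)\pmod{\mathbb Qz_m}.\tag{9}$$

### 3.3 Proof of Theorem B

Every nonconstant $\varepsilon\in\{0,1\}^{m+1}$ is the colouring of a mixed simplex. Indeed, for any simplex the assignment $x_i-x_0\mapsto\varepsilon_i-\varepsilon_0$ defines a surjection $L\to\mathbb Z$, and $GL(L)$ acts transitively on such surjections.

By Proposition 2 and (9), $r_h(\ker s)$ contains the class of every correlator of zeros and ones. By (M2), it contains $\mathcal Z_m/\mathbb Qz_m$. The dimension bound follows from (M2) and (M3). ∎

### 3.4 Two strands and three strands

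The next statement shows that the double shuffle relations imply $\kappa=0$ at the emergent level, and not at the next one. Part (b) does not use Brown's theorem (M3), and it is enough for Theorem A.

**Proposition 3.**

(a) If $x$ has at most two strands, then $\kappa(x)=0$.

(b) If $m\ge8$ is even and $x$ has colours $(0,0,1,0,1^{m-3})$, then $\kappa(x)\ne0$.

*Proof.* (a) First, $s$ is injective on the span of the one-strand simplices of $L$. Suppose that $\sum a_{\mathbf w}(0,\mathbf w)$ has zero symbol. By (8), $\sum a_{\mathbf w}\mathbf w$ is orthogonal to all Lie polynomials. By Ree's theorem [Re], it is a combination of shuffles of nonempty words. Then (P) gives $\sum a_{\mathbf w}(0,\mathbf w)=0$.

By Proposition 2, it now suffices to show that a simplex with two strands $b,b'$ lies in that span. Rotate it so that $b$ comes first. Modulo shuffles, a word containing $b'$ is a combination of words beginning with $b'$. So by (P) we may assume that the simplex begins with $b,b'$.

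It then equals $[\lambda,u_2,\dots,u_m]$, where $h(u_2)=1$ and $h$ vanishes on the other listed steps. Apply (S) with $A=(\lambda)$ and $B=(u_2,\dots,u_m)$. All the other terms begin with $u_2$, so they have one strand.

(b) Put $t(a,b)=\operatorname{Cor}(0,1^a,0,1^b)$. By rotation, $t(b,0)=t(0,b)=z_{b+1}$. Relation (P) with $x_0=0$, $A=(1)$ and $B=(0,1^i)$ gives
$$t(1,i)=-(i+1)\,z_{i+2}.$$

Let $\varepsilon=(0,0,1,0,1^{m-3})$, and apply (1) to $\operatorname{Cor}(\varepsilon)$. By (4), a nonzero term needs two zeros in each factor. So the shared vertex is a zero, and $j\in\{0,1,3\}$. For $j=0$ and $j=3$, one of the factors is $z_1$ or $z_2$, and both of these vanish. The terms with $j=1$ give
$$\delta\operatorname{Cor}(\varepsilon)=\sum_{i=0}^{m-3}t(1,i)\wedge t(m-3-i,0)=-\sum_{a=2}^{m-1}(a-1)\,z_a\wedge z_{m-a}.$$
The component in weights $(3,m-3)$ is $(m-6)\,z_3\otimes z_{m-3}$, which is nonzero by (M2). Thus $\operatorname{Cor}(\varepsilon)\ne0$. Since $z_m=0$ for even $m$, equation (9) gives $\kappa(x)\ne0$. ∎

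## 4. Proof of Theorem A

**Lemma 4.** There is an integer $k$ with $2\le k\le8$ such that $H^1(M^\bullet(\mathbb Z^k))\ne0$.

*Proof.* The symbol is injective in rank one. By Propositions 2 and 3(b), it is not injective in rank eight. Let $k$ be the least rank in which it is not injective, and choose $0\ne y\in M^1(\mathbb Z^k)$ with $s(y)=0$.

Let $V\subset\mathcal M(\mathbb Z^k)$ be the sum of the $M^1(N)$ with $N$ of rank less than $k$. Symbols from different $N$ involve different basis tensors. So $s$ is injective on $V$, by the minimality of $k$. This means that $\mathfrak q$ separates the points of $V$, and hence $\mathfrak q\otimes\mathfrak q$ separates the points of $V\otimes V$.

Now $\partial y\in V\otimes V$, and for all $X,Y\in\mathfrak q$ we have
$$(X\otimes Y)(\partial y)=\{X,Y\}(y)=0.$$
Therefore $\partial y=0$. The complex starts in degree one, so $y$ gives a nonzero class. ∎

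**Lemma 5.** For all $j$ and $m$, $H^j(M^\bullet(\mathbb Z^m))$ embeds in $H^{j+1}(M^\bullet(\mathbb Z^{m+1}))$.

*Proof.* Write $L=L'\oplus\mathbb Ze$, with $L'$ of rank $m$. The map
$$\iota:M^j(L')\to M^{j+1}(L),\qquad y\mapsto[e]\wedge y,$$
anticommutes with $\partial$.

Define $\rho:M^{j+1}(L)\to M^j(L/\mathbb Ze)$ as follows. On a decomposition of $L$ having $\mathbb Ze$ as a block, send $[e]\wedge y$ to the reduction of $y$ modulo $e$. On all other decompositions put $\rho=0$. This is well defined, because the remaining blocks map isomorphically onto the blocks of a decomposition of $L/\mathbb Ze$. Under $L'\cong L/\mathbb Ze$ we have $\rho\iota=\mathrm{id}$.

It remains to check that $\rho\partial=-\partial\rho$. This is clear on elements $[e]\wedge y$. Consider a wedge of simplices with no block $\mathbb Ze$. Under $\partial$, a factor $[e]$ can arise only from a simplex $(x_0,\dots,x_n)$ with $n\ge2$ and $x_i-x_{i-1}=\pm e$ for some $i$. As in (3), the factor accompanying $[e]$ is, up to sign,
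$$(\dots,\widehat{x_{i-1}},x_i,\dots)-(\dots,x_{i-1},\widehat{x_i},\dots).$$
These two simplices agree modulo $e$. So $\rho\partial$ vanishes on the wedge, and so does $\partial\rho$.

Thus $\iota$ is a split injection on cohomology. ∎

Let $m\ge8$, and let $k$ be as in Lemma 4. Applying Lemma 5 repeatedly gives
$$H^{m-k+1}(M^\bullet(\mathbb Z^m))\ne0,\qquad m-7\le m-k+1<m.$$
Starting instead from $H^1(M^\bullet(\mathbb Z))=\mathbb Q$ gives $H^m(M^\bullet(\mathbb Z^m))\ne0$.

The modular complex therefore has cohomology in two different degrees. The truncated Voronoi complex has homology in only one. This proves Theorem A. ∎

## References

[AGM] A. Ash, P. Gunnells, M. McConnell, *Resolutions of the Steinberg module for GL(n)*, J. Algebra 349 (2012), 380–390.

[Ao] K. Aoki, *The decomposition relations alone present the Goncharov Lie coalgebra*, arXiv:2609.02307.

[Br] F. Brown, *Mixed Tate motives over $\mathbb Z$*, Ann. of Math. 175 (2012), 949–976.

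[BTL] T. Bridgeland, V. Toledano Laredo, *Stokes factors and multilogarithms*, J. reine angew. Math. 682 (2013).

[CMRR] S. Charlton, A. Matveiakin, D. Radchenko, D. Rudenko, *The Hopf algebra of formal multiple polylogarithms*, arXiv:2411.15071.

[CRR] S. Charlton, D. Radchenko, D. Rudenko, *Multiple polylogarithms and the Steinberg module*, arXiv:2505.02202.

[Ec] J. Ecalle, *The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles*, 2011.

[G1] A. B. Goncharov, *Multiple polylogarithms, cyclotomy and modular complexes*, Math. Res. Lett. 5 (1998), 497–516.

[G2] A. B. Goncharov, *Multiple ζ-values, Galois groups, and geometry of modular varieties*, arXiv:math/0005069.

[G3] A. B. Goncharov, *The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$*, Duke Math. J. 110 (2001), arXiv:math/0009121.

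[G4] A. B. Goncharov, *Motivic fundamental group of $\mathbb G_m-\mu_N$ and modular manifolds*, arXiv:1910.10321.

[G5] A. B. Goncharov, *Hodge correlators*, arXiv:0803.0297.

[KRS] A. Kupers, D. Rudenko, I. Sierra, *The Goncharov Lie coalgebra of a field*, arXiv:2606.23863.

[Ku] Y. Kuno, with an appendix by D. Bar-Natan, *Emergent version of Drinfeld's associator equations*, arXiv preprint, April 2025.

[Ma] N. Malkin, *Shuffle relations for Hodge and motivic correlators*, arXiv:2003.06521.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
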